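\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ap}{\mathcal{A}_p}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\Frob}{\mathrm{Fr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}

\title[Opposite parabolic subgroups and Quillen's conjecture]
{Opposite parabolic subgroups and Quillen's conjecture for components in characteristic $p$}
\author{Claude}
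\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Piterman's theorem eliminating simple components of Lie type in characteristic $p$ from a minimal counterexample to Quillen's conjecture. We show that if $L$ is such a component of a finite group $G$, and the Quillen poset of $C_G(L)$ has nonzero rational homology, then so does that of $G$. In particular, the inductive hypothesis on extensions of $L$ by field automorphisms can be dropped. The proof is an induction on Levi subgroups, and its only topological tool is the exact sequence for deleting a minimal element of a poset.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. The Quillen poset $\Ap(G)$ of a finite group $G$ consists of its nontrivial elementary abelian $p$-subgroups, ordered by inclusion. Quillen \cite{Qui78} observed that $\Ap(G)$ is contractible when $O_p(G)\neq 1$, and he conjectured that this is the only way for it to be contractible. We consider the homological form of his conjecture:

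\medskip
\begin{center}
(H-QC) \quad $O_p(G)=1 \ \Longrightarrow\ \rH_*(\Ap(G),\QQ)\neq 0$.
\end{center}
\medskip

The main line of attack, begun by Aschbacher and Smith \cite{AS93} and continued in \cite{Pit21,PS24}, rules out the possible components $L$ of a minimal counterexample. It uses the $p$-extensions of $L$, that is, the split extensions $LB$ in which $B$ is an elementary abelian $p$-group whose nontrivial elements induce outer automorphisms on $L$. A cycle coming from $LB$ is multiplied by a cycle coming from $C_G(LB)$, and the product is shown not to bound. Together with work of D\'iaz Ramos on unitary groups \cite{DR}, this settled (H-QC) for odd $p$.

For $p=2$, some components of Lie type in characteristic $2$ resisted this method because of their graph automorphisms. Piterman removed them in \cite[Theorem A]{Pit26}. He proved that a group $G$ with $O_p(G)=1$ and with a simple component $L$ of Lie type in characteristic $p$ satisfies (H-QC), provided that $C_G(LB)$ does so for every $p$-extension $LB\leq G$ with $B$ trivial or generated by a field automorphism of order $p$. The recent preprint \cite{OAI26}, which presents a proof of (H-QC) for all groups and primes, takes this result as an input through the reduction \cite[Theorem B]{Pit26}.

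Here we give a direct proof of Piterman's theorem, by way of the following statement.

\begin{mainthm}\label{thm:main}
Let $L$ be a component of a finite group $G$, and suppose that $L$ is a simple group of Lie type in characteristic $p$, of Lie rank $l$. If $\rH_n(\Ap(C_G(L)),\QQ)\neq 0$ for some $n\geq -1$, then
\[ \rH_{n+l}(\Ap(G),\QQ)\neq 0 \qquad\text{or}\qquad \rH_{n+l+1}(\Ap(G),\QQ)\neq 0. \]
\end{mainthm}

Both degrees are needed. For $p=2$, $L=\PSL_2(4)$ and $n=-1$, only the first alternative holds when $G=A_5$, and only the second when $G=S_5$.

Since $O_p(G)=1$ implies $O_p(C_G(L))=1$, we obtain the next result.

\begin{mainthm}\label{thm:HQC}
Let $G$ be a finite group with $O_p(G)=1$, and let $L$ be a simple component of $G$ of Lie type in characteristic $p$. If $C_G(L)$ satisfies (H-QC), then so does $G$.
\end{mainthm}

The hypothesis of Theorem \ref{thm:HQC} is the case $B=1$ of Piterman's hypothesis. Hence Theorem \ref{thm:HQC} contains \cite[Theorem A]{Pit26}.

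\subsection*{Strategy of the proof}
Let $R$ and $R'$ be the unipotent radicals of two opposite maximal parabolic subgroups of $L$. Then $N_G(R)=R\rtimes M$, where $M$ also normalises $R'$. We may delete the proper subgroups of $R$ from the poset $\Sp(G)$ of nontrivial $p$-subgroups without changing its homology. After that, $R$ is a minimal element, and its link is equivalent to $\Sp(M)$ via $P\mapsto RP$. The inequalities
\begin{equation}\label{eq:zigzag}
RP\ \geq\ P\ \leq\ R'P\ \geq\ R'
\end{equation}
contract this link away from $R$. So the homology of $\Sp(M)$ appears in that of $\Sp(G)$, one degree higher.

Now $M$ has a normal Levi subgroup of rank $l-1$, and we repeat the argument. After $l$ steps we reach a group that induces only diagonal and field automorphisms on $L$. Graph automorphisms have dropped out because they move some type of parabolic subgroup. The last group differs from $C_G(L)$ by a quotient with cyclic Sylow $p$-subgroups. We compare the two by using \eqref{eq:zigzag} once more, with $R$ and $R'$ replaced by two conjugate groups of field automorphisms.

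The proof in \cite{Pit26} replaces $\Ap(G)$ by three successive homotopy equivalent models. It then uses the shuffle-product propagation theorem of \cite{PS24}, the sphericity theorem of \cite{PitS}, and the structure of centralisers of outer automorphisms of order $p$. We need none of these. From Lie theory we quote only the Levi decomposition, the Borel--Tits theorem and Steinberg's description of $\Aut(L)$, which also underlie that proof.

Several of our ideas have precedents. That graph automorphisms should not affect the relevant degree, while field automorphisms raise it by one, is Piterman's insight \cite{PitS,Pit26}. The deletion of non-radical subgroups goes back to Bouc \cite{Bou84} (see also \cite{TW91}), and passing repeatedly to normalisers of radical subgroups is the pattern of Dade's radical chains \cite{Dad92}. Contractions such as \eqref{eq:zigzag} are Quillen's technique, and our use of opposite parabolic subgroups parallels Reeder's map from the Steinberg module of a Levi subgroup to that of the whole group \cite{Ree91}. The comparison with a normal subgroup in Proposition \ref{prop:cyclic} is an elementary instance of the method of Segev and Webb \cite{SW94}.

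Section 2 collects the background. Section 3 proves two propagation results for arbitrary finite groups, and Section 4 deduces Theorems \ref{thm:main} and \ref{thm:HQC} from them.

\section{Preliminaries}

Posets are finite, and so are all groups other than algebraic groups. We write $\rH_*$ for reduced homology with rational coefficients, with $\rH_{-1}(\emptyset)=\QQ$.

\subsection*{Posets}
A poset $X$ carries the topology of its order complex, and $X_{>x}$ denotes the subposet of elements greater than $x$. Two order-preserving maps $f,g$ with $f\leq g$ pointwise are homotopic \cite[1.3]{Qui78}.

\begin{lemma}\label{lm:delete}
Let $x$ be a minimal element of a poset $X$, and put $X'=X\setminus\{x\}$.
\begin{enumerate}
\item If $X_{>x}$ is contractible, then $\rH_*(X')\cong\rH_*(X)$.
\item If $\rH_n(X_{>x})=0$, then $\rH_n(X')\to\rH_n(X)$ is injective.
\item Let $Y$ be a poset and $f\colon Y\to X_{>x}$ an order-preserving homotopy equivalence. Suppose that there are order-preserving maps $g,h\colon Y\to X'$ and an element $x'\in X'$ such that
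\[ f(y)\geq g(y)\leq h(y)\geq x' \qquad\text{for all } y\in Y. \]
Then $\rH_{n+1}(X)$ surjects onto $\rH_n(Y)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $x$ is minimal, $X$ is obtained from $X'$ by attaching a cone over $X_{>x}$. This gives a long exact sequence
\[ \cdots\to\rH_{n+1}(X)\to\rH_n(X_{>x})\xrightarrow{\,i_*\,}\rH_n(X')\to\rH_n(X)\to\cdots, \]
where $i$ is the inclusion. Items (1) and (2) follow. In (3), the map $if$ factors up to homotopy through the point $x'$, also when $Y$ is empty. Since $f_*$ is an isomorphism, $i_*=0$, and exactness gives the claim.
\end{proof}

For a group $G$, the inclusion $\Ap(G)\subseteq\Sp(G)$ is a homotopy equivalence, and both posets are contractible if $O_p(G)\neq1$ \cite[Propositions 2.1 and 2.4]{Qui78}. For $Q\in\Sp(G)$, the map $P\mapsto N_P(Q)$ shows that the inclusion
\begin{equation}\label{eq:link}
\Sp(N_G(Q)/Q)\ \cong\ \Sp(N_G(Q))_{>Q}\ \hookrightarrow\ \Sp(G)_{>Q}
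\end{equation}
is a homotopy equivalence. We call $Q\in\Sp(G)$ \emph{radical} in $G$ if $Q=O_p(N_G(Q))$. By \eqref{eq:link}, $\Sp(G)_{>Q}$ is contractible whenever $Q$ is not radical.

\subsection*{Group theory preliminaries}
A component of $G$ is a subnormal quasisimple subgroup. It commutes with every other component and with the Fitting subgroup $F(G)$. The generalised Fitting subgroup $F^*(G)$, generated by $F(G)$ and the components, satisfies $C_G(F^*(G))\leq F(G)$. See \cite[\S31]{Asc00}. The following facts are well known.

\begin{lemma}\label{lm:basic}
Let $G$ be a group.
\begin{enumerate}
\item If $H$ is subnormal in $G$ and $Q\leq H$ is radical in $G$, then $Q$ is radical in $H$.
\item If $L$ is a simple component of $G$ and $1\neq R\leq L$, then $N_G(R)\leq N_G(L)$.
\item If $L$ is a component of $G$ and $O_p(G)=1$, then $O_p(C_G(L))=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
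(1) Since $N_H(Q)$ is subnormal in $N_G(Q)$, we have $Q\leq O_p(N_H(Q))\leq O_p(N_G(Q))=Q$.

(2) If $g$ normalises $R$ and $L^g\neq L$, then $R\leq L\cap L^g\leq Z(L)=1$, which is false.

(3) Here $F(G)$ is a normal $p'$-subgroup of $C_G(L)$, and the components of $G$ other than $L$ are components of $C_G(L)$. So $O_p(C_G(L))$ centralises all of these, as well as $L$. Hence it lies in $C_G(F^*(G))\leq F(G)$, and is trivial.
\end{proof}

A simple group of Lie type in characteristic $p$ is a nonabelian simple group $L=\GG_\sigma/Z$. Here $\GG$ is a simply connected simple algebraic group over $\overline{\mathbb{F}}_p$, $\sigma$ is a Steinberg endomorphism, and $Z=\GG_\sigma\cap Z(\GG)$. This is the class of groups treated in \cite{Pit26}, and it includes the Suzuki and Ree groups.

We take $\sigma$ in standard form with respect to a maximal torus $\TT$ and a set of simple roots \cite[\S2.2]{GLS98}. Thus $\sigma$ commutes with the Frobenius map $\Frob$, which acts on $\TT$ by $t\mapsto t^p$. It permutes the images of the simple coroots according to a diagram symmetry $\rho$ of order $d\leq3$, and $\sigma^d=\Frob^e$ for some $e\geq1$. The map $\Frob$ generates a cyclic subgroup $\Phi$ of order $e$ in $\Aut(L)$. The image $T$ of $\TT_\sigma$ in $L$ is an abelian $p'$-group.

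Let $\Pi$ be the set of $\rho$-orbits of simple roots, so that $l=|\Pi|$ is the Lie rank of $L$. For $J\subseteq\Pi$, let $U_J^+\rtimes L_J$ and $U_J^-\rtimes L_J$ be the standard parabolic subgroup of type $J$ and its opposite. The Levi subgroups $L_J$ increase with $J$, from $L_\emptyset=T$ to $L_\Pi=L$. Each is the quotient of a finite reductive group by the central $p'$-subgroup $Z$. For $I\subsetneq J$ put
\[ R^{\pm}_{I,J}=U_I^{\pm}\cap L_J. \]
We use three classical results.

\begin{enumerate}[label=(L\arabic*)]
\item \emph{Levi decomposition} (\cite[\S\S2.5--2.6]{Car85}, \cite[\S2.6]{GLS98}). The groups $R^+_{I,J}$ and $R^-_{I,J}$ are nontrivial $p$-groups, are normalised by $L_I$, and intersect trivially. Moreover,
\[ N_{L_J}(R^+_{I,J})=R^+_{I,J}\rtimes L_I \]
is the standard parabolic subgroup of $L_J$ of type $I$, and different subsets $I$ give subgroups that are not conjugate in $L_J$. If $I\subsetneq I'\subsetneq J$, then $R^+_{I',J}<R^+_{I,J}$.

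\item \emph{The Borel--Tits theorem} (\cite{BT71}; see \cite[\S3.1]{GLS98} or \cite[\S26]{MT11}). The radical subgroups of $L_J$ are exactly the $L_J$-conjugates of the groups $R^+_{I,J}$ with $I\subsetneq J$.

\item \emph{Steinberg's theorem on automorphisms} (\cite[Theorems 2.5.1 and 2.5.12]{GLS98}). Let $A\leq \Aut(L)$ be generated by the standard diagonal, field and graph automorphisms. Then $\Aut(L)=\Inn(L)A$, and $A\cap\Inn(L)$ is the group induced by $T$. The group $A$ acts on $\Pi$, with $(L_J)^a=L_{J^a}$ and $(U_J^\pm)^a=U_{J^a}^\pm$ for $a\in A$. The kernel of this action is $\widehat{T}\rtimes\Phi$, where $\widehat{T}$ is the group of diagonal automorphisms. It is an abelian $p'$-group containing the automorphisms induced by $T$, and it centralises $T$.
\end{enumerate}

We also need one small computation.

\begin{lemma}\label{lm:torus}
No subgroup of order $p$ of $\Phi$ centralises $T$.
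\end{lemma}

\begin{proof}
Suppose that $p\mid e$ and that $\Frob^{e/p}$ centralises $T$. This map acts on $\TT$ by $t\mapsto t^r$, where $r=p^{e/p}$. So $t^{r-1}\in Z$ for all $t\in\TT_\sigma$.

Let $\alpha$ be an end node of the Dynkin diagram whose $\rho$-orbit has $d$ elements, let $\lambda$ generate $\mathbb{F}_{p^e}^\times$, and put
\[ t=\prod_{i=0}^{d-1}\sigma^i(\alpha^\vee(\lambda)). \]
Then $t\in\TT_\sigma$, because $\sigma^d=\Frob^e$. As $\GG$ is simply connected, the simple coroots are injective and $\TT$ is the direct product of their images. Hence $t$ has order $p^e-1=r^p-1$. Therefore $t^{r-1}$ and $\lambda^{r-1}$ both have order
\[ s=1+r+\dots+r^{p-1}\geq3. \]

If the roots in the orbit of $\alpha$ are pairwise orthogonal, then $\alpha(t)=\lambda^2$. Roots are trivial on $Z$, so $\lambda^{2(r-1)}=1$, contradicting $s\geq3$. Otherwise two end nodes are adjacent, so $\GG$ has rank $2$ and $d=2$. Then $|Z|\leq3$, with equality only in type $A_2$. Since $s$ divides $|Z|$, the type is $A_2$ and $s=3$, which forces $p=e=2$. But then $L\cong\PSU_3(2)$ is solvable, a contradiction.
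\end{proof}

\section{Homology propagation}

The two results of this section are applications of Lemma \ref{lm:delete}, and involve no Lie theory. The first one will lower the Lie rank.

\begin{proposition}\label{prop:opposite}
Let $G$ be a group, $R\in\Sp(G)$ and $M\leq G$. Suppose that:
\begin{enumerate}[label=(\roman*)]
\item no subgroup $Q$ with $1<Q<R$ is radical in $G$;
\item $N_G(R)=R\rtimes M$;
\item $M$ normalises a $p$-subgroup $R'$ of $G$ with $R'\nleq R$.
\end{enumerate}
Then $\rH_{n+1}(\Sp(G))$ surjects onto $\rH_n(\Sp(M))$ for all $n$.
\end{proposition}

\begin{proof}
Delete from $\Sp(G)$ the subgroups $Q$ with $1<Q<R$, one at a time and smallest first. When its turn comes, $Q$ is minimal, and the poset above it is still $\Sp(G)_{>Q}$, which is contractible by (i). By Lemma \ref{lm:delete}(1), the remaining poset $X$ has the same homology as $\Sp(G)$.

Now $R$ is minimal in $X$, and
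\[ X_{>R}=\Sp(G)_{>R},\qquad X\setminus\{R\}=\{P\in\Sp(G) : P\nleq R\}. \]
By (ii) and \eqref{eq:link}, the map $P\mapsto RP$ is a homotopy equivalence $\Sp(M)\to X_{>R}$. For $P\in\Sp(M)$, the product $R'P$ is a $p$-group by (iii), and
\[ RP\geq P\leq R'P\geq R'. \]
None of these four groups lies in $R$, because $M\cap R=1$ and $R'\nleq R$. So Lemma \ref{lm:delete}(3) applies, with $x=R$ and $x'=R'$.
\end{proof}

The second result will take care of field automorphisms.

\begin{proposition}\label{prop:cyclic}
Let $M$ be a group with commuting normal subgroups $C$ and $T$, where $T$ is a $p'$-group. Suppose that:
\begin{enumerate}[label=(\roman*)]
\item the Sylow $p$-subgroups of $M/C$ are cyclic;
\item every subgroup of order $p$ of $M$ that centralises $T$ lies in $C$.
\end{enumerate}
If $\rH_n(\Ap(C))\neq0$, then $\rH_n(\Ap(M))\neq0$ or $\rH_{n+1}(\Ap(M))\neq0$.
\end{proposition}

\begin{proof}
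Put $X=\Ap(M)$, and let $\F$ be the set of subgroups of order $p$ of $M$ not contained in $C$. By (i), $|E:E\cap C|\leq p$ for every $E\in X$. This has two consequences. First, $X\setminus\F$ consists of those $E$ with $E\cap C\neq1$, so $E\mapsto E\cap C$ is a homotopy equivalence $X\setminus\F\to\Ap(C)$. Second, for $F\in\F$, the map $E\mapsto FE$ is an isomorphism $\Ap(C_C(F))\to X_{>F}$.

Suppose that $\rH_n(X_{>F})=0$ for all $F\in\F$. The members of $\F$ are minimal in $X$, so deleting some of them does not change the posets above the others. Repeated use of Lemma \ref{lm:delete}(2) shows that $\rH_n(X\setminus\F)\cong\rH_n(\Ap(C))$ embeds in $\rH_n(X)$. Hence $\rH_n(X)\neq0$.

Otherwise, choose $F\in\F$ with $\rH_n(X_{>F})\neq0$. By (ii), some $t\in T$ does not centralise $F$. Then $F^t\neq F$, since equality would give $[F,t]\leq F\cap T=1$. As $t$ centralises $C$, the group $F^t$ centralises $C_C(F)$. So for $E\in\Ap(C_C(F))$ we have
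\[ FE\geq E\leq F^tE\geq F^t \]
in $X\setminus\{F\}$. By Lemma \ref{lm:delete}(3), with $x=F$ and $x'=F^t$, we get $\rH_{n+1}(X)\neq0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:HQC}}

\subsection*{Step 1: the setup}
Let $G$ and $L$ be as in Theorem \ref{thm:main}, put $C=C_G(L)$, and keep the notation of Section 2 for $L$. Let $D$ be the group of elements of $N_G(L)$ that induce on $L$ an automorphism in $A$. By (L3), $D$ acts on $\Pi$, and
\[ N_G(L)=LD,\qquad D\cap L=T. \]
For $J\subseteq\Pi$, let $D_J$ be the subgroup of $D$ fixing every element of $\Pi\setminus J$. It contains $T$, and it stabilises $J$, so it normalises $L_J$. Define
\[ G_\Pi=G,\qquad G_J=L_JD_J\quad\text{for } J\neq\Pi. \]
Then $L_J$ is subnormal in $G_J$ and $G_J\cap L=L_J$, for every $J$. Also, $G_I\leq G_J$ whenever $I\subseteq J$.

\subsection*{Step 2: lowering the rank}
Let $\emptyset\neq J\subseteq\Pi$. We claim that there is $I\subset J$ with $|J\setminus I|=1$ such that
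\begin{equation}\label{eq:step}
\rH_{m+1}(\Sp(G_J))\ \text{ surjects onto }\ \rH_m(\Sp(G_I))\quad\text{for all } m.
\end{equation}

Let $R$ be minimal among the radical subgroups of $L_J$. By (L2), after conjugating we may take $R=R^+_{I,J}$ with $I\subsetneq J$. By minimality, (L2) and the last assertion of (L1), we have $|J\setminus I|=1$. Put $R'=R^-_{I,J}$. We check the hypotheses of Proposition \ref{prop:opposite} for the group $G_J$, with $M=G_I$.

Hypothesis (i) follows from the minimality of $R$ and Lemma \ref{lm:basic}(1).

The group $D_I$ stabilises both $I$ and $J$. By (L1) and (L3), $G_I=L_ID_I$ therefore normalises both $R$ and $R'$. Since $R'\neq1$ and $R\cap R'=1$, hypothesis (iii) holds.

For (ii), note that $R\cap G_I=R\cap L_I=1$, so it remains to show that $N_{G_J}(R)\leq RG_I$. Let $g\in N_{G_J}(R)$. We can write $g=xy$ with $x\in L_J$ and $y\in D_J$; when $J=\Pi$, this uses Lemma \ref{lm:basic}(2). Then
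\[ R^x=R^{y^{-1}}=R^+_{I',J},\qquad\text{where } I'=I^{y^{-1}}. \]
Thus $R^+_{I,J}$ and $R^+_{I',J}$ are conjugate in $L_J$, and (L1) gives $I'=I$. So $y$ fixes the unique element of $J\setminus I$, that is, $y\in D_I$. Moreover $R^x=R$, so $x\in RL_I$ by (L1). Hence $g\in RG_I$.

Proposition \ref{prop:opposite} now yields \eqref{eq:step}. We apply this $l$ times, starting from $J=\Pi$, and use $\Ap\simeq\Sp$ to conclude that
\begin{equation}\label{eq:descent}
\rH_{m+l}(\Ap(G))\ \text{ surjects onto }\ \rH_m(\Ap(G_\emptyset))\quad\text{for all } m.
\end{equation}

\subsection*{Step 3: the group \texorpdfstring{$G_\emptyset$}{at the bottom}}
Put $M=G_\emptyset=D_\emptyset$. By (L3), conjugation gives a homomorphism $M\to\widehat{T}\rtimes\Phi$ with kernel $C$. The subgroups $C$ and $T=M\cap L$ are normal in $M$ and commute, and $T$ is a $p'$-group. We check the hypotheses of Proposition \ref{prop:cyclic}.

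Since $\widehat{T}$ is a $p'$-group and $\Phi$ is cyclic, $M/C$ has cyclic Sylow $p$-subgroups. Next, let $F\leq M$ have order $p$, with $F\nleq C$. Its image in $(\widehat{T}\rtimes\Phi)/\widehat{T}\cong\Phi$ has order $p$. As $\widehat{T}$ centralises $T$, the group $F$ acts on $T$ in the same way as this subgroup of $\Phi$. By Lemma \ref{lm:torus}, $F$ does not centralise $T$.

\subsection*{Final step: conclusion}
Assume that $\rH_n(\Ap(C))\neq0$. By Step 3 and Proposition \ref{prop:cyclic}, $\rH_m(\Ap(G_\emptyset))\neq0$ for some $m\in\{n,n+1\}$. Then $\rH_{m+l}(\Ap(G))\neq0$ by \eqref{eq:descent}. This proves Theorem \ref{thm:main}.

Under the hypotheses of Theorem \ref{thm:HQC}, we have $O_p(C)=1$ by Lemma \ref{lm:basic}(3). Since $C$ satisfies (H-QC), $\rH_n(\Ap(C))\neq0$ for some $n\geq-1$, and Theorem \ref{thm:main} gives $\rH_*(\Ap(G))\neq0$. This proves Theorem \ref{thm:HQC}, and with it \cite[Theorem A]{Pit26}.\qed

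\end{document}
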